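# Total variation ergodicity of affine processes: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions on the parameters of a conservative affine process on $\mathbb R_+^m\times\mathbb R^n$ for exponential ergodicity in total variation. No ellipticity, regularity of the jump measures, or moment condition is assumed in advance. We also show that weak convergence to equilibrium implies convergence in total variation whenever the limit law is not carried by a hyperplane, even in critical cases, and we determine when that law has a density. The main tool is a determinant identity for occupation measures.

## 1. Setting and results

Let $D=\mathbb R_+^m\times\mathbb R^n$, $d=m+n$, $I=\{1,\dots,m\}$ and $J=\{m+1,\dots,d\}$. Write $x=(y,z)$ and $X=(Y,Z)$, and put $y_0=1$. The pairing $\langle\cdot,\cdot\rangle$ is bilinear, and $\|\rho-\rho'\|=\sup_\Gamma|\rho(\Gamma)-\rho'(\Gamma)|$. Constants $c,C>0$ may change from line to line.

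Throughout, $X$ is a conservative regular affine process on $D$. By [DFS], for $u\in\mathcal U=\{u\in\mathbb C^d:\operatorname{Re}u_I\le0,\ \operatorname{Re}u_J=0\}$,
$$\int e^{\langle u,\xi\rangle}P_t(x,d\xi)=e^{\phi(t,u)+\langle\psi(t,u),x\rangle},\qquad \partial_t\phi=R_0(\psi),\quad\partial_t\psi=R(\psi).$$
Here $\phi$ and $\psi$ are jointly continuous, $\phi(0,u)=0$, $\psi(0,u)=u$, and $R(u)=(R_1(u),\dots,R_m(u),A^\top u_J)$ for an $n\times n$ matrix $A$. For $0\le k\le m$,
$$R_k(u)=\tfrac12\langle u,a_ku\rangle+\langle b_k,u\rangle+\int\big(e^{\langle u,\xi\rangle}-1-\langle u,\xi\rangle1_{|\xi|\le1}\big)\mu_k(d\xi).$$
The matrix $a_k$ is positive semidefinite, $\mu_k$ is a Lévy measure on $D\setminus\{0\}$, and for $l\in I\setminus\{k\}$,
$$(a_k)_{ll}=0,\qquad c_{kl}:=(b_k)_l-\int_{|\xi|\le1}\xi_l\,\mu_k(d\xi)\ge0 .$$

Call $X$ *weakly ergodic* if there is a probability measure $\pi$ such that $P_t(x,\cdot)\to\pi$ weakly for every $x$.

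### The conditions

For $0\le k\le m$ and $l\in I$, let
$$B_{kl}=(b_k)_l+\int_{|\xi|>1}\xi_l\,\mu_k(d\xi)\in(-\infty,\infty].$$
Draw an edge $k\to l$ if $k\ne l$ and $B_{kl}>0$. The *classes* are the strongly connected components of $I$. A type $k\in I$ is *active* if it can be reached from $0$. Let $I_0$ be the set of inactive types, and let $E=\{x\in\mathbb R^d:x_{I_0}=0\}$.

Let $\mathcal N$ be the linear span of the ranges of $a_k$ and the supports of $\mu_k$, for $k=0$ and all active $k$. Define
$$\beta x=\sum_{k\in I}y_kb_k+(0,Az),\qquad K=\mathcal N+\beta\mathcal N+\dots+\beta^{d-1}\mathcal N\subset E .$$
A matrix is *stable* if all its eigenvalues have negative real part. The four conditions are:

- **(S)** $A$ is stable, and for each class $\mathcal C$ the matrix $(B_{kl})_{k,l\in\mathcal C}$ is finite and stable.
- **(M)** For some $p>0$, $\int_{|\xi|>1}|\xi|^p\mu_k(d\xi)<\infty$ for all $0\le k\le m$.
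- **(K)** $K=E$.
- **(G)** For every inactive $k$, the function $\chi_k(r)=R_k(-re_k)$ is positive for large $r$, and $\int^\infty dr/\chi_k(r)<\infty$.

If all types are active, Grey's condition (G) is void and (K) is Kalman's rank condition $K=\mathbb R^d$.

### Results

**Theorem 1.** Let $X$ be weakly ergodic, and let $H$ be the affine hull of the support of $\pi$. Then $H$ is a translate of $K$, and for every $x\in D$,
$$\lim_{t\to\infty}\|P_t(x,\cdot)-\pi\|=\lim_{t\to\infty}P_t(x,D\setminus H).$$
In particular, the stationary process is always absolutely regular (β-mixing). The limit vanishes for every $x$ if and only if (K) and (G) hold.

**Theorem 2.** The following are equivalent.

- (a) There is a probability measure $\pi$ such that, for each $x$, $\|P_t(x,\cdot)-\pi\|\to0$ exponentially fast.
- (b) Conditions (S), (M), (K) and (G) hold.
- (c) There are $\pi$ and $p,C,\eta>0$ such that $\|P_t(x,\cdot)-\pi\|\le C(1+|x|)^pe^{-\eta t}$ for all $x$ and $t$.

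In (c), one may take any $p\in(0,1)$ allowed by (M).

**Theorem 3.** Let $X$ be weakly ergodic. Then $\pi$ is absolutely continuous if and only if $K=\mathbb R^d$ and $\pi(\partial D)=0$. The last condition holds whenever $c_{0k}>0$ for all $k\in I$.

Theorems 1 and 3 include critical processes, for which we do not give a parameter criterion for weak ergodicity. In the subcritical case we have the following one.

**Proposition 4.** Assume (S), and assume the moment bound in (M) for $k\in I$. Then $X$ is weakly ergodic if and only if $\int_{|\xi|>1}\log|\xi|\,\mu_0(d\xi)<\infty$.

**Example.** Bao and Wang [BW] study
$$dY=(a-bY)\,dt+Y_-^{1/\alpha_1}dL^1,\qquad dZ=(\kappa-\lambda Z)\,dt+Y_-^{1/\alpha_2}dL^2,$$
where $a\ge0$ and $L^1,L^2$ are independent centred spectrally positive stable processes of indices $\alpha_1,\alpha_2\in(1,2]$. They prove exponential convergence in the $L^1$-Wasserstein distance when $b,\lambda>0$. Here $K=\mathbb R^2$ if $a>0$, while (K) fails if $a=0$. So the model is exponentially ergodic in total variation exactly when $a,b,\lambda>0$, and then $\pi$ has a density.

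### Previous work

For general affine processes with stable drift and first moments for $\mu_1,\dots,\mu_m$, Jin, Kremer and Rüdiger [JKR2] proved the sufficiency in Proposition 4 and left its necessity open. Friesen, Jin and Rüdiger [FJR] obtained Wasserstein rates. In total variation, the known results give sufficient conditions under additional hypotheses.

- Two-factor models with Brownian noise in the second factor are treated in [BDLP, JKR1].
- Zhang and Glynn [ZG] and Mayerhofer, Stelzer and Vestweber [MSV] verify irreducibility for finite-activity jumps under nondegeneracy assumptions.
- Friesen, Jin, Kremer and Rüdiger [FJKR] allow general $m,n$ and infinite activity. They require $(a_k)_{kk}>0$ for all $k\in I$, a Feller-type boundary inequality, and a rank condition on the constant diffusion $a_0$ alone. The arXiv version states an exponential rate under a logarithmic moment of $\mu_0$; Theorem 2 shows that a power moment is needed.
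- Li and Ma [LM] and Li [L] treat $n=0$ under Grey-type conditions. Chen and Li [CL] treat $m=n=1$ under Grey's condition and regularity of $\mu_0$.
- Even on $\mathbb R_+$, the recent results of Chen and Ma [CM] without Grey's condition require a regular component in the jump measure.

For Ornstein–Uhlenbeck processes ($m=0$), Theorem 3 is Yamazato's theorem [Y]. For $D=\mathbb R_+$, see [KM]. The idea that random jump times smooth singular jumps comes from [Y]; see also [Ku]. Theorem 1 has no analogue in discrete time [A].

In the Ornstein–Uhlenbeck case, the contribution of a jump moves along a smooth curve. Here it evolves as a branching process, so there is no Jacobian to compute. Proposition 9 provides a substitute.

## 2. Preliminaries

By [DFS, Theorem 2.12], $X$ is a càdlàg semimartingale with drift $b_0+\beta x$, covariance $\sum_{k=0}^my_ka_k$ and jump kernel $\sum_{k=0}^my_k\mu_k$. Its extended generator is
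$$L=\sum_{k=0}^my_kL_k+\langle Az,\nabla_z\rangle,$$
where $L_k$ is the Lévy generator with exponent $R_k$.

Let $Q_t$ and $\mathbb Q_x$ be the semigroup and path law obtained by setting $R_0=0$, and put $\pi_t=P_t(0,\cdot)$. The affine formula gives, for finite measures $\rho,\rho'$ on $D$,
$$\rho P_t=\pi_t*\rho Q_t,\qquad(\rho*\rho')Q_t=\rho Q_t*\rho'Q_t,\qquad\pi_{t+s}=\pi_s*\pi_tQ_s.\tag{1}$$
The laws $\pi_t$ and $Q_t(x,\cdot)$ are infinitely divisible, as one sees by dividing $R_0$ or $x$ by an integer. For an infinitely divisible law on $D$, the convolution roots and the Lévy measure are carried by $D$, and the centred Gaussian factor is carried by $\{0\}\times\mathbb R^n$.

For $\lambda\in\mathbb R_+^m$, put $\Psi_k(\lambda)=R_k(-\lambda,0)$, $\Psi=(\Psi_k)_{k\in I}$, and $v_t(\lambda)=-\psi_I(t,(-\lambda,0))$. Then $v_t$ is increasing in $\lambda$, $v_{t+s}=v_t\circ v_s$, and $\dot v_t=-\Psi(v_t)$.

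For each $k\in I$, the function $\chi_k(r)=\Psi_k(re_k)$ is convex, with $\chi_k(0)=0$ and $\chi_k(r)\le C(r+r^2)$. Moreover,
$$\chi_k(\lambda_k)-\Psi_k(\lambda)=\sum_{l\ne k}c_{kl}\lambda_l+\int e^{-\lambda_k\xi_k}\big(1-e^{-\sum_{l\ne k}\lambda_l\xi_l}\big)\mu_k(d\xi),$$
with sums over $l\in I$. Hence
$$0\le\chi_k(\lambda_k)-\Psi_k(\lambda)\le C(1+\max_l\lambda_l).\tag{2}$$

We use the following comparison principle for $C^1$ curves $\lambda_t\in\mathbb R_+^m$:
$$\dot\lambda_t\le-\Psi(\lambda_t)\text{ for all }t\quad\Longrightarrow\quad v_t(\lambda_0)\ge\lambda_t\text{ for all }t.\tag{3}$$
Indeed, by Itô's formula, $e^{-\langle\lambda_{t-s},Y_s\rangle}$, $0\le s\le t$, is then a $\mathbb Q_x$-supermartingale.

## 3. The geometry of the limit law

In Sections 3–5, $X$ is weakly ergodic. Then $\pi$ is invariant and infinitely divisible.

**Lemma 5.**

1. $Q_t(x,\cdot)\to\delta_0$, locally uniformly in $x$. In particular, $A$ is stable and $v_t(\lambda)\to0$.
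2. There is $w\in(0,\infty)^m$ with $\Psi_k(w)>0$ for all $k\in I$.
3. The set $E\cap D$ is invariant for $P_t$ and $Q_t$, and $\pi(y_k>0)>0$ exactly when $k$ is active.

*Proof.* (1) The characteristic function of $\pi$ has no zeros. Hence $e^{\psi_k(t,iu)}\to1$ locally uniformly in $u\in\mathbb R^d$, for each $k\le d$. Continuity and $\psi(t,0)=0$ give $\psi(t,iu)\to0$. Now apply Lévy's continuity theorem.

(2) If $\lambda\neq0$ and $\Psi(\lambda)\le0$, then (3) gives $v_t(\lambda)\ge\lambda$, contradicting part 1. By compactness, for some $\varepsilon>0$ the closed sets $\{\Psi_k\ge\varepsilon\}$ cover the unit simplex. By (2), $\Psi_k(\lambda)>0$ forces $\lambda_k>0$. The Knaster–Kuratowski–Mazurkiewicz lemma gives a point $w$ common to all these sets. (This use of that lemma is borrowed from small-gain theory [DRW].)

(3) Let $f=1-\exp(-\sum_{l\in I_0}y_l)$. Since $\Psi_k(1_{I_0})=0$ for $k\notin I_0$, including $k=0$, we have $|Lf|\le Cf$. Gronwall's inequality proves invariance, and so $\pi(E)=1$.

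Conversely, suppose $\pi(y_l>0)=0$. Then $Y^l\equiv0$ for the stationary process. Itô's formula for $e^{-Y^l}$ gives $\int_0^t\sum_{k=0}^mY^k_s\Psi_k(e_l)\,ds=0$. For $k\neq l$ we have $\Psi_k(e_l)\le0$, with strict inequality exactly when $k\to l$. Thus $k\to l$ forces $k\ne0$ and $\pi(y_k>0)=0$. Iterating shows that $l$ is inactive. ∎

The restriction of $X$ to $E\cap D$ is a weakly ergodic affine process with all types active, and it has the same $\pi_t$, $\pi$ and $K$. **Until the end of Section 4 we work with this restriction**, so that $E=\mathbb R^d$.

Since $K$ contains all the noise and $\beta K\subset K$, the image of $X$ in $\mathbb R^d/K$ solves the deterministic equation
$$\dot x=b_0+\beta x\pmod K.\tag{4}$$
Under $\mathbb Q_x$ the same holds without $b_0$. Therefore
$$Q_t(x,e^{t\beta}x+K)=1.\tag{5}$$

**Lemma 6.** The set $H$ is a translate of $K$, and it is an equilibrium of (4). For some $t_0$, the supports of the Lévy measure and the Gaussian factor of $\pi_{t_0}$ together span $K$. In particular, $K\cap D$ spans $K$.

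*Proof.* By (4), each $\pi_t$ is carried by a translate of $K$. So is the limit $\pi$, and invariance makes this translate an equilibrium.

Suppose $\langle g,\cdot\rangle$ is $\pi$-a.s. constant. We show that $g\perp K$. For $\theta\in\mathbb R$, invariance gives
$$1=e^{\operatorname{Re}\phi(t,i\theta g)}\Big|\int e^{\langle\psi(t,i\theta g),x\rangle}\pi(dx)\Big|.$$
We have $\operatorname{Re}\phi\le0$, $\psi\in\mathcal U$, and $\pi(y_k>0)>0$ for all $k\in I$. Hence $\operatorname{Re}\phi=0$ and $\psi=ih(t,\theta)$ with $h$ real.

Differentiating in $t$ gives $\operatorname{Re}R_k(ih)=0$ for $0\le k\le m$. Thus $a_kh=0$, and $\langle h,\xi\rangle\in2\pi\mathbb Z$ on the support of $\mu_k$. As $h$ is continuous and $h(t,0)=0$, it follows that $h\perp\mathcal N$. The equation for $\psi$ now reads $\partial_th=\beta^\top h$. So $e^{t\beta^\top}g\perp\mathcal N$ for all $t\ge0$, which gives $g\perp K$.

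The supports in the second assertion lie in $K$. If they never spanned $K$, there would be unit vectors $g_t\in K$ with $|\hat\pi_t(\theta g_t)|=1$ for all $\theta$. A limit point of $g_t$ as $t\to\infty$ would contradict what we have just proved. ∎

## 4. Smoothing

Assume $q=\dim K\ge1$. Let $R^K(u)$ be the orthogonal projection of $R(iu)$ onto $K+iK$.

**Lemma 7.** For $u\in\mathbb R^d$, put
$$\Xi(u)=|\operatorname{Im}R(iu)|+\sum_{k\in I:\,(a_k)_{kk}>0}|\operatorname{Re}R_k(iu)|.$$
Then $|u|\le C(1+\Xi(u)^2)$.

*Proof.* Since $A$ is invertible, $|u_J|\le C\,\Xi(u)$. Take $w$ from Lemma 5, and let $r=\max_{l\in I}|u_l|/w_l$ be attained at $k$. Since $\Xi(-u)=\Xi(u)$, we may assume $u_k=rw_k$.

If $(a_k)_{kk}>0$, then $\Xi(u)\ge\frac12\langle u,a_ku\rangle\ge cr^2-C|u_J|^2$, which suffices.

Suppose $(a_k)_{kk}=0$. For $|\xi|\le1$, apply
$$\sin(s+s')-s'\le\min(|s|,2)+s'^2$$
with $s=\langle u_I,\xi_I\rangle$ and $s'=\langle u_J,\xi_J\rangle$. Since $|s|\le r\langle w,\xi_I\rangle$, we obtain
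$$\operatorname{Im}R_k(iu)\le r\,h(r)+C(1+|u_J|^2),$$
where
$$h(r)=(b_k)_kw_k+\sum_{l\in I\setminus\{k\}}c_{kl}w_l+\int_{|\xi|\le1}\Big(\min\{\langle w,\xi_I\rangle,2/r\}-w_k\xi_k\Big)\mu_k(d\xi).$$
The integrand is bounded above by the integrable function $\sum_{l\ne k}w_l\xi_l$, and it decreases to $-w_k\xi_k$ as $r\to\infty$. By monotone convergence,
$$\lim_{r\to\infty}h(r)=(b_k)_kw_k+\sum_{l\in I\setminus\{k\}}c_{kl}w_l-w_k\int_{|\xi|\le1}\xi_k\,\mu_k(d\xi)\le-\Psi_k(w)<0,$$
where the limit may be $-\infty$. So for large $r$ we have $cr\le\Xi(u)+C(1+|u_J|^2)$. ∎

**Lemma 8.** For $u\in K$, $|u|\le C(1+|R^K(u)|^2)$.

*Proof.* For $g\perp K$ we have $R(iu+ig)=R(iu)+i\beta^\top g$. In particular $\Xi(g)=|\beta^\top g|$. By Lemma 7, $\beta^\top$ is injective on its invariant subspace $K^\perp$, hence bijective there. Given $u\in K$, we can therefore choose $g\perp K$ so that
$$\operatorname{Im}R(iu+ig)=\operatorname{Im}R^K(u).$$

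If $(a_k)_{kk}>0$, then $a_ke_k\in K$ has nonzero $k$-th coordinate. By Lemma 6, some $x\in K\cap D$ has $x_k>0$. Since $\operatorname{Re}R_l(iu)\le0$ for $l\in I$ and $\operatorname{Re}R_J(iu)=0$,
$$x_k|\operatorname{Re}R_k(iu)|\le|\operatorname{Re}\langle R(iu),x\rangle|\le|x|\,|R^K(u)|.$$
Thus $\Xi(u+g)\le C|R^K(u)|$. Now use $|u|\le|u+g|$ and Lemma 7. ∎

Call a measure on $K$ *good* if it is absolutely continuous with respect to a finite positive measure $\sigma$ on $K$ satisfying
$$\sup_{u\in K}(1+|u|)^{1/2}|\hat\sigma(u)|<\infty.$$
A countable sum of good measures is good: add the dominating measures with small positive weights. The convolution of a good measure with a finite measure on $K$ is good. By Fourier inversion, a convolution of $2q+1$ good measures is absolutely continuous on $K$.

Fix an orthonormal basis of $K$ to define determinants. For a finite measure $\nu$ on $K\cap D$, put $G\nu=\int_0^1\nu Q_s\,ds$. By (5), this measure is carried by $K$. Let $\Sigma(\nu)$ be the image of
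$$1_{\{\det(x_1,\dots,x_q)\ne0\}}\,\nu(dx_1)\cdots\nu(dx_q)$$
under the addition map $(x_1,\dots,x_q)\mapsto x_1+\dots+x_q$.

**Proposition 9.** The measure $\Sigma(G\nu)$ is good.

*Proof.* For an open ball $O\subset K$ and a rational $r\in[0,1)$, let
$$\tau=1\wedge\inf\{s\ge r:X_s\notin O\},\qquad G_{O,r}(\cdot)=\mathbb Q_\nu\Big[\int_r^\tau1_{\{X_s\in\cdot\}}\,ds\Big].$$
This measure is carried by $O$. Paths have only countably many discontinuities, so $(G\nu)|_O\le\sum_rG_{O,r}$.

The open set $\{\det\ne0\}$ is a countable union of products of balls $O_1\times\dots\times O_q$. On each product the determinant has constant sign. Fix one such product and measures $G_j=G_{O_j,r_j}$. It suffices to show that $G_1*\dots*G_q$ is good.

This convolution is equivalent to the image $\sigma$ of $|\det(x_1,\dots,x_q)|\prod_jG_j(dx_j)$ under addition. Let $M(u)$ be the $q\times q$ matrix with rows
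$$M_j(u)=\int x\,e^{i\langle u,x\rangle}G_j(dx).$$
Its entries are bounded in $u$. Multilinearity of the determinant gives
$$\hat\sigma(u)=\pm\det M(u).$$
On the other hand, Dynkin's formula gives
$$\langle M_j(u),R^K(u)\rangle=\int\langle R(iu),x\rangle e^{i\langle u,x\rangle}G_j(dx)=\mathbb Q_\nu\big[e^{i\langle u,X_{\tau_j}\rangle}-e^{i\langle u,X_{r_j}\rangle}\big].$$
So $M(u)R^K(u)$ is bounded in $u$. Multiplying by the adjugate of $M(u)$ yields
$$|\hat\sigma(u)|\,|R^K(u)|\le C.$$
Lemma 8 now gives the required decay. ∎

**Proposition 10.** For some $T$, the law $\pi_T$ has a nonzero component that is absolutely continuous on a translate of $K$.

*Proof.* Take $t_0$ from Lemma 6 and put $T=t_0+1$. Let $\nu$ be a finite measure equivalent to the sum of the Lévy measure and the Gaussian factor of $\pi_{t_0}$. Then
$$\nu*\pi_{t_0}\ll\pi_{t_0}.$$
Indeed, a compound Poisson law convolved with its jump measure is absolutely continuous with respect to the original law. The same holds for a centred Gaussian law convolved with itself.

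By (1), for $0\le s\le1$,
$$\nu Q_s*\pi_{t_0+s}=(\nu*\pi_{t_0})P_s\ll\pi_{t_0+s}.$$
Since $\pi_{t_0+s}$ is a convolution factor of $\pi_T$, we get $\nu Q_s*\pi_T\ll\pi_T$. Integrating in $s$ gives $G\nu*\pi_T\ll\pi_T$. Iterating,
$$\Sigma(G\nu)^{*(2q+1)}*\pi_T\ll\pi_T.\tag{6}$$
By right continuity of paths, the support of $G\nu$ contains that of $\nu$, which spans $K$. So the left side of (6) is nonzero. By Proposition 9, it is absolutely continuous on the translate of $K$ carrying $\pi_T$. Hence $\pi_T$ is not singular there. ∎

## 5. Proof of Theorem 1

We return to the original state space, so inactive types are allowed again.

Translations are continuous in $L^1(K)$. By Proposition 10 there are therefore $\delta,\varepsilon>0$ such that $\|\pi_T*\delta_h-\pi_T\|\le1-\delta$ for $h\in K$ with $|h|\le\varepsilon$. This is also trivially true if $K=\{0\}$.

Let $\zeta,\zeta'$ be independent with laws $Q_t(x,\cdot)$ and $Q_t(x',\cdot)$. By (1), for all $t\ge T$ and $x,x'\in D$,
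$$\|P_t(x,\cdot)-P_t(x',\cdot)\|\le1-\delta\,\mathbb P\big(\zeta-\zeta'\in K,\ |\zeta-\zeta'|\le\varepsilon\big).\tag{7}$$

**The limit formula.** Denote the left side of (7) by $\Delta_t(x,x')$. It decreases to a limit $\Delta(x,x')$. For $x,x'\in H\cap D$, Lemma 5 and (5) give $\Delta(x,x')\le1-\delta$.

The set $H\cap D$ is invariant by Lemma 6. So for such $x,x'$ we can write
$$P_s(x,\cdot)-P_s(x',\cdot)=\Delta_s(x,x')(\rho_+-\rho_-),$$
where $\rho_\pm$ are probability measures on $H\cap D$. Apply $P_t$ and let $t\to\infty$. Dominated convergence gives $\Delta\le(1-\delta)\Delta_s$, and letting $s\to\infty$ gives $\Delta=0$. Integrating over $x'$ with respect to $\pi$ proves convergence in total variation for $x\in H\cap D$.

For general $x$, the Markov property now gives
$$\limsup_{t\to\infty}\|P_t(x,\cdot)-\pi\|\le P_s(x,D\setminus H)\quad\text{for every }s.$$
Also $\|P_t(x,\cdot)-\pi\|\ge P_t(x,D\setminus H)$, and the right side is nonincreasing in $t$. This proves the formula. The β-mixing coefficient $\int\|P_t(x,\cdot)-\pi\|\,\pi(dx)$ therefore tends to zero.

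**Condition (K).** A solution of (4) that starts away from the equilibrium $H$ never reaches it. So convergence from every $x$ forces $E\cap D\subset H$, which gives (K). Assume (K) from now on, so that $H=E$.

**Condition (G).** The extinction criterion needed here is the multitype Grey criterion (compare [ChM]); we include a proof. By Lemma 5, $v_t(r1_{I_0})$ is supported on $I_0$, and
$$P_t(x,E)=Q_t(x,E)=\lim_{r\to\infty}e^{-\langle v_t(r1_{I_0}),y\rangle}.\tag{8}$$
By (2), Lemma 5 and convexity, $\chi_k>0$ on $[w_k,\infty)$.

Suppose (G) fails for $k\in I_0$. Since $\dot v^k_t\ge-\chi_k(v^k_t)$, the time needed to descend from $r$ to any fixed level $r_0\ge w_k$ is at least $\int_{r_0}^rds/\chi_k(s)$. This tends to infinity with $r$. Hence $P_t(e_k,E)=0$ for all $t$.

Suppose (G) holds and $I_0\ne\emptyset$. Put $\chi=\min_{k\in I_0}\chi_k$. Then $\int^\infty ds/\chi(s)<\infty$, and convexity of each $\chi_k$ gives $\chi(s)/s\to\infty$. Let $f(t)=\max_kv^k_t(r1_{I_0})$. By (2), there is $r_0$, independent of $r$, such that
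$$\dot f\le-\tfrac12\chi(f)\ \text{ a.e. on }\{f\ge r_0\},\qquad\int_{r_0}^\infty\frac{2\,ds}{\chi(s)}\le1.$$
Thus $f(1)\le r_0$, and $v_{t+1}(r1_{I_0})\le v_t(r_01_{I_0})\to0$. By (8),
$$P_t(x,E)=Q_t(x,E)\to1\quad\text{locally uniformly in }x.\tag{9}$$
This is trivial if $I_0=\emptyset$. Theorem 1 follows. ∎

## 6. Proofs of Theorem 2 and Proposition 4

The implication (c)⇒(a) is clear.

### A Lyapunov function

Jumps between different classes may have infinite mean, so we use a different scale for each class.

**Lemma 11.** Assume (S), and assume (M) with $p\in(0,1)$. There is a continuous $V\ge1$ with compact sublevel sets such that $V(x)\le C(1+|x|)^p$ and
$$P_tV\le e^{-ct}V+C,\qquad Q_tV\le e^{-ct}V+C.$$

*Proof.* Order the classes $\mathcal C_1,\dots,\mathcal C_\ell$ so that no edge leads to an earlier class, and put $\mathcal C_{\ell+1}=J$. By Perron–Frobenius, there are positive vectors $w^j$ with $B_{\mathcal C_j\mathcal C_j}w^j\le-cw^j$ for $j\le\ell$. Choose a positive definite $\Theta$ with $A^\top\Theta+\Theta A=-\mathrm{Id}$. Put $\kappa_j=2p^{j-\ell-1}$, $\theta=p/\kappa_1$, and
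$$W(x)=\sum_{j\le\ell}\langle w^j,y_{\mathcal C_j}\rangle^{\kappa_j}+\langle z,\Theta z\rangle,\qquad V=(1+W)^\theta.$$
Define $\bar\beta$ by $(\bar\beta x)_l=\sum_{k\in\mathcal C_j}y_kB_{kl}$ for $l\in\mathcal C_j$, $j\le\ell$, and by $(\bar\beta x)_J=Az$. Then $\langle\nabla W(x),\bar\beta x\rangle\le-cW(x)$ on $D$.

Fix $x$. Let $r=1+W(x)$ and $s_j=r^{1/\kappa_j}$, so that $s_j=s_{j+1}^p$. Let $S$ multiply the block $\mathcal C_j$ by $s_j$, and put $\tilde x=S^{-1}x$. Then $W(\tilde x)=1-1/r$, so $\tilde x$ stays in a compact set. Also
$$V(x+\xi)/V(x)=f(S^{-1}\xi),\qquad f(h)=\big(r^{-1}+W(\tilde x+h)\big)^\theta.$$
The first two derivatives of $f$ at $0$ are bounded uniformly in $x$. Uniformly in $x$ and $h\in D$,
$$|f(h)-1|\le C\min(|h|,|h|^p),\qquad|f(h)-1-\langle\nabla f(0),h\rangle|\le C|h|^2.\tag{10}$$

Let $k\in\mathcal C_j$ with $j\le\ell$. The parameters $a_k,b_k,\mu_k$ involve only blocks of index at least $j$. Consider $s_jL_kV(x)/V(x)$ as $|x|\to\infty$.

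- The diffusion and the compensated small jumps contribute $O(1/s_j)$.
- The drift contributes $\sum_{l\in\mathcal C_j}(b_k)_l\,\partial_lf(0)+O(s_j/s_{j+1})$.
- For each large jump $\xi$, the difference $s_j(f(S^{-1}\xi)-1)-\sum_{l\in\mathcal C_j}\xi_l\,\partial_lf(0)$ tends to zero.

We have $|S^{-1}\xi|\le|\xi_{\mathcal C_j}|/s_j+|\xi|/s_{j+1}$. By (10) and $s_j=s_{j+1}^p$, the last difference is therefore bounded by $C(|\xi_{\mathcal C_j}|+|\xi|^p)$. This is $\mu_k$-integrable on $\{|\xi|>1\}$ by (S) and (M). Dominated convergence gives
$$s_jL_kV(x)/V(x)=\sum_{l\in\mathcal C_j}B_{kl}\,\partial_lf(0)+o(1).$$
Similarly, $L_0V/V=o(1)$. Since $y_k=s_j\tilde x_k$ and $\nabla f(0)=\theta\nabla W(\tilde x)$,
$$LV(x)/V(x)=\theta\langle\nabla W(\tilde x),\bar\beta\tilde x\rangle+o(1)\le-c+o(1).$$
As $LV$ is locally bounded, $LV\le-cV+C$. Itô's formula, localization and Fatou's lemma give the bound for $P_t$. The same argument applies when $R_0=0$. ∎

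### Proof of (b)⇒(c)

We first prove weak ergodicity. By Lemma 11, the family $Q_t(x,\cdot)$ is tight. Let $\rho$ be a limit point as $t\to\infty$. Since $Q_t(x,\cdot)^{*N}=Q_t(Nx,\cdot)$, Lemma 11 gives $\int V\,d\rho^{*N}\le C$ for every $N$. The convolution powers of $\rho$ are thus tight. Hence $|\hat\rho(u)^N-1|\le1/2$ for all $N$ and all small $u$, which forces $\rho=\delta_0$.

By the Krylov–Bogoliubov theorem, $P_t$ has an invariant probability measure $\pi$. From $\pi=\pi_t*\pi Q_t$ and $\pi Q_t\to\delta_0$ we get $\pi_t\to\pi$. So $X$ is weakly ergodic.

By (K), (7), (9) and Lemma 5, for every compact set there is $t$ such that
$$\|P_t(x,\cdot)-P_t(x',\cdot)\|\le1-\delta/2$$
for all $x,x'$ in that set. Harris' theorem [HMS, Theorem 1.5] states that such a bound on every sublevel set of $V$, together with $P_tV\le e^{-ct}V+C$, implies $\|P_t(x,\cdot)-\pi\|\le C(1+V(x))e^{-\eta t}$ for some $\eta>0$. This is (c). ∎

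### Proof of (a)⇒(b)

Theorem 1 gives (K) and (G), and Lemma 5 shows that $A$ is stable.

Choose $\varepsilon>0$ so that $|\int e^{\langle u,x\rangle}\pi(dx)|\ge1/2$ on $\mathcal U_\varepsilon=\{u\in\mathcal U:|u|\le\varepsilon\}$. Apply (a) at $x=0,e_1,\dots,e_d$ and divide the transforms. For some $\eta>0$, both $e^{\psi_k(t,u)}$ and $e^{\phi(t+1,u)-\phi(t,u)}$ equal $1+O(e^{-\eta t})$, uniformly on $\mathcal U_\varepsilon$. The exponents are continuous on this connected set and vanish at $0$. Hence, on $\mathcal U_\varepsilon$,
$$|\psi(t,u)|\le Ce^{-\eta t},\tag{11}$$
$$|\phi(t+1,u)-\phi(t,u)|\le Ce^{-\eta t}.\tag{12}$$

**Condition (S).** Fix a class $\mathcal C$. For $k,l\in\mathcal C$, let $B^r_{kl}=(b_k)_l+\int_{1<|\xi|\le r}\xi_l\,\mu_k(d\xi)$. This matrix has nonnegative off-diagonal entries. Its spectral abscissa $s_r$ is therefore an eigenvalue with a nonnegative eigenvector $w\ne0$, which we extend by zero outside $\mathcal C$.

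If $w_k>0$, then $\Psi_k(\theta w)\le-s_r\theta w_k+C_r\theta^2$ for $\theta>0$. If $w_k=0$, then $\Psi_k(\theta w)\le0$. Suppose $s_r>-\eta$. Then there is $\eta'\in(0,\eta)$ with $\Psi(\theta w)\le\eta'\theta w$ for all small $\theta$. By (3), $v_t(\theta w)\ge\theta e^{-\eta't}w$, contradicting (11).

So $s_r\le-\eta$ for every $r$. An infinite entry of $B_{\mathcal C\mathcal C}$ would lie on the diagonal or on a cycle of edges, and in either case would force $s_r\to\infty$. Thus $B_{\mathcal C\mathcal C}$ is finite, and it is stable by continuity.

**Condition (M).** For $0\le k\le m$ and $u\in\mathcal U_\varepsilon$, (11) gives
$$h_k(s,u):=\int_{|\xi|>1}\operatorname{Re}\big(1-e^{\langle\psi(s,u),\xi\rangle}\big)\mu_k(d\xi)=-\operatorname{Re}R_k(\psi(s,u))+O(e^{-\eta s}).\tag{13}$$
Fix a small $\varepsilon'>0$ with $u^0=(-\varepsilon'1_I,0)\in\mathcal U_\varepsilon$. By (2) and (3), $v_s(\varepsilon'1_I)\ge\varepsilon'e^{-\kappa s}1_I$ for some $\kappa>\|A\|$. Hence
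$$\mu_k(|\xi_I|>e^{\kappa s})\le C\,h_k(s,u^0).\tag{14}$$
For $u=(0,ig)$ with $|g|\le\varepsilon$, (11) gives
$$\operatorname{Re}\big(1-e^{\langle\psi(s,u),\xi\rangle}\big)\ge1-\cos\langle g,e^{sA}\xi_J\rangle-C\min(1,e^{-\eta s}|\xi_I|).$$
The integral $\int_{|g|\le\varepsilon}(1-\cos\langle g,z\rangle)\,dg$ is bounded away from zero on $\{|z|\ge1\}$. Therefore
$$\mu_k(|\xi_J|>e^{\kappa s})\le C\int_{|g|\le\varepsilon}h_k(s,(0,ig))\,dg+C\int_{|\xi|>1}\min(1,e^{-\eta s}|\xi_I|)\,\mu_k(d\xi).\tag{15}$$

The equations for $\phi$ and $\psi$, together with (11)–(13), give $\int_t^{t+1}h_k(s,u)\,ds\le Ce^{-\eta t}$. Integrating (14) over $[t,t+1]$ shows that $|\xi_I|$ has a polynomially decaying tail under $\mu_k$. The last term of (15) then decays exponentially in $s$. Integrating (15) gives a polynomially decaying tail for $|\xi_J|$. This proves (M). ∎

### Proof of Proposition 4

The function $\psi$ does not depend on $R_0$. Temporarily take $a_0=0$, $b_0=0$, and $\mu_0$ equal to Lebesgue measure on $[1,2]^d$. This process satisfies (b). So (11) holds and $\psi(t,iu)\to0$ for all $u\in\mathbb R^d$. Since (13)–(15) used only (11), they hold for the original process.

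Suppose $\mu_0$ has a logarithmic moment. We have
$$\int_0^\infty\min(1,e^{-\eta s}|\xi|)\,ds\le C(1+\log^+|\xi|).\tag{16}$$
Thus $\phi(t,u)=\int_0^tR_0(\psi(s,u))\,ds$ converges uniformly on $\mathcal U_\varepsilon$. The identity $\phi(t+s,u)=\phi(t,u)+\phi(s,\psi(t,u))$ extends the convergence to all $u\in i\mathbb R^d$. Lévy's continuity theorem gives weak ergodicity.

Conversely, suppose $X$ is weakly ergodic. After shrinking $\varepsilon$, invariance gives
$$e^{\operatorname{Re}\phi(t,u)}\ge\Big|\int e^{\langle u,x\rangle}\pi(dx)\Big|\ge\tfrac12\quad\text{on }\mathcal U_\varepsilon.$$
By (13), $\int_0^\infty h_0(s,u)\,ds$ is bounded there. Integrating (14) over $s>0$ gives $\int\log^+|\xi_I|\,d\mu_0<\infty$. Integrating (15) and using (16) gives the same for $\xi_J$. ∎

## 7. Proof of Theorem 3

The two conditions are necessary by Theorem 1. Assume now that $K=\mathbb R^d$ and $\pi(\partial D)=0$.

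**Step 1: $\pi$ charges no hyperplane.** Suppose $\pi(\Gamma)>0$, where $\Gamma=\{x:\langle g,x\rangle=\alpha\}$ and $g\ne0$. We will show that
$$|\psi(t,i\theta g)|\to\infty\quad\text{as }|\theta|\to\infty,\text{ for every }t.\tag{17}$$
This yields a contradiction, as follows. Let $\rho$ be uniform on $[0,1]^d$. The characteristic function of $\langle g,\cdot\rangle$ under $\rho P_t$ is bounded in modulus by $2/\max_k|\psi_k(t,i\theta g)|$. It thus vanishes at infinity, so $\rho P_t(\Gamma)=0$. But $\rho P_t(\Gamma)\to\pi(\Gamma)$ by Theorem 1.

If $g_J\ne0$, then (17) follows from $\psi_J(t,u)=e^{tA^\top}u_J$.

Let $g_J=0$, and consider $U=\langle g,X\rangle-\alpha$ for the stationary process. Every real semimartingale satisfies
$$\int_0^11_{\{U_s=0\}}\,d\langle U^c\rangle_s=0,\qquad\sum_{s\le1}1_{\{U_{s-}=0\}}\min(1,|\Delta U_s|)<\infty\quad\text{a.s.}$$
These follow from the occupation formula and from the Meyer–Tanaka formula for $\pm U$ [P, Section IV.7]. The sum has bounded jumps, so its compensator is also finite.

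Since $\pi(\Gamma)>0=\pi(\partial D)$, each integral $\int_0^11_{\{U_s=0\}}Y^k_s\,ds$ is positive with positive probability. Hence $\langle g,a_kg\rangle=0$ and $\int\min(1,|\langle g,\xi\rangle|)\,\mu_k(d\xi)<\infty$ for every $k\in I$. When $g_k\ne0$, this implies $(a_k)_{kk}=0$ and $\int_{|\xi|\le1}\xi_k\,\mu_k(d\xi)<\infty$. So $\chi_k(r)\le Cr$, and (2) and (3) give
$$v_t(re_k)\ge re^{-Ct}e_k\qquad\text{if }g_k\ne0.\tag{18}$$

Apply the Lévy–Khintchine formula on $\mathbb R_+^m$ to the $y$-marginals of the laws $Q_t(e_k,\cdot)$. It gives nonnegative $m\times m$ matrices $M_t$ with
$$\psi_I(t,(u,0))=M_tu+o(|u|)\qquad(|u|\to\infty,\ \operatorname{Re}u\le0).$$
The flow property of $\psi$ gives $M_{t+s}=M_tM_s$. If $g_k\neq0$, then by (18),
$$e^{-Ct}e_k\le M_te_k\le v_t(e_k).$$
Thus $M_tg_I\to g_I$ as $t\downarrow0$.

If $M_tg_I=0$ for some $t$, then $(M_{t/N})^Ng_I=0$ for every $N$. Kernels of powers of an $m\times m$ matrix stabilize by the $m$-th power, so $M_{mt/N}g_I=0$ for every $N$. This contradicts the limit just obtained. Hence $M_tg_I\ne0$, which proves (17).

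**Step 2: comparison with an occupation measure.** Let $\Lambda$ be the Lévy measure of $\pi$, and let $\gamma$ be its Gaussian factor, supported on a subspace $F$. Let $\nu$ be a finite measure equivalent to $\Lambda+\gamma$. We claim that $\nu\ll G\nu$.

For a finite measure $\Lambda_0\le\Lambda$, write $\pi=\mathrm{CP}(\Lambda_0)*\gamma*\rho$. Here CP denotes the compound Poisson law, and $\rho$ is infinitely divisible on $D$. By (1),
$$\pi=\pi_s*\mathrm{CP}(\Lambda_0Q_s)*\gamma Q_s*\rho Q_s.$$
All factors are infinitely divisible, and $\gamma Q_s$ is the image of $\gamma$ under $e^{sA}$. Uniqueness of the Lévy triplet gives $\Lambda Q_s\le\Lambda$ off the origin, and $e^{sA}F\subset F$. In particular, $\gamma Q_s$ is equivalent to $\gamma$.

On $O=\{|x|>\varepsilon\}$, the measures $h^{-1}\int_0^h\Lambda Q_s\,ds$ are bounded above by $\Lambda$. By right continuity and Fatou's lemma, their masses tend to $\Lambda(O)$ as $h\downarrow0$. So they converge to $\Lambda|_O$ in total variation. Since $\varepsilon>0$ is arbitrary, the claim follows. By Proposition 9, $\Sigma(\nu)$ is good.

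**Step 3: conclusion.** Let $\pi'$ be the $(2d+1)$-th convolution root of $\pi$. Realize it by the Lévy–Itô construction from a Gaussian vector and a Poisson point process of intensity $\Lambda'=\Lambda/(2d+1)$.

Every proper subspace $F'\supset F$ satisfies $\Lambda(\mathbb R^d\setminus F')=\infty$. Otherwise the image of $\pi$ in $\mathbb R^d/F'$ would be a shifted compound Poisson law and would have an atom, contrary to Step 1. It follows that the Poisson points a.s. span $\mathbb R^d/F$. To see this, split the process into $d$ independent thinned copies, and choose from each in turn a point outside the current span while that span is proper.

Put $r=d-\dim F$. There is a.s. at least one $r$-tuple of points forming a basis modulo $F$. Counting such tuples with the multivariate Mecke formula [LP, Theorem 4.4] gives, for Borel sets $\Gamma$,
$$\pi'(\Gamma)\le\int1_{\{\xi_1,\dots,\xi_r\text{ is a basis mod }F\}}\,\pi'(\Gamma-\xi_1-\dots-\xi_r)\,\Lambda'(d\xi_1)\cdots\Lambda'(d\xi_r).$$
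The measure $\pi'$ is equivalent to $\gamma^{*(d-r)}*\pi'$, and $\gamma^{\otimes(d-r)}$-almost every tuple is a basis of $F$. Consequently $\pi'\ll\Sigma(\nu)*\pi'$. So $\pi'$ is good, and $\pi=(\pi')^{*(2d+1)}$ is absolutely continuous.

**The boundary criterion.** Suppose $c_{0k}>0$. Since $\chi_k(r)\le C(r+r^2)$, (2) and (3) give $v_t^k(re_k)\ge((1+1/r)e^{Ct}-1)^{-1}$. Also $-\Psi_0(\lambda)\ge c_{0k}\lambda_k$. Therefore
$$\pi(y_k=0)\le\pi_1(y_k=0)\le\exp\Big(-c_{0k}\int_0^1v_t^k(re_k)\,dt\Big)\xrightarrow[r\to\infty]{}0.\qquad∎$$

## References

- [A] D. W. K. Andrews, Non-strong mixing autoregressive processes, *J. Appl. Probab.* 21 (1984).
- [BDLP] M. Barczy, L. Döring, Z. Li, G. Pap, Stationarity and ergodicity for an affine two-factor model, arXiv:1302.2534.
- [BW] J. Bao, J. Wang, Coupling methods and exponential ergodicity for two-factor affine processes, arXiv:2004.10384.
- [ChM] L. Chaumont, M. Marolleau, Extinction times of multitype continuous-state branching processes, *Ann. Inst. H. Poincaré Probab. Statist.* 59 (2023).
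- [CL] S. Chen, Z. Li, Ergodic and strong Feller properties of affine processes, arXiv:2104.12065.
- [CM] S. Chen, C. Ma, Coupling for one-dimensional subcritical and critical CBI processes with jumps, arXiv:2609.11756.
- [DFS] D. Duffie, D. Filipović, W. Schachermayer, Affine processes and applications in finance, *Ann. Appl. Probab.* 13 (2003).
- [DRW] S. Dashkovskiy, B. Rüffer, F. Wirth, An ISS small gain theorem for general networks, *Math. Control Signals Systems* 19 (2007).
- [FJKR] M. Friesen, P. Jin, J. Kremer, B. Rüdiger, Regularity of transition densities and ergodicity for affine jump-diffusion processes, arXiv:2006.10009.
- [FJR] M. Friesen, P. Jin, B. Rüdiger, Stochastic equation and exponential ergodicity in Wasserstein distances for affine processes, arXiv:1901.05815.
- [HMS] M. Hairer, J. Mattingly, M. Scheutzow, Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations, *Probab. Theory Related Fields* 149 (2011).
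- [JKR1] P. Jin, J. Kremer, B. Rüdiger, Exponential ergodicity of an affine two-factor model based on the α-root process, arXiv:1607.06254.
- [JKR2] P. Jin, J. Kremer, B. Rüdiger, Existence of limiting distribution for affine processes, arXiv:1812.05402.
- [KM] M. Keller-Ressel, A. Mijatović, On the limit distributions of continuous-state branching processes with immigration, arXiv:1103.5605.
- [Ku] A. Kulik, Exponential ergodicity of the solutions to SDE's with a jump noise, *Stochastic Process. Appl.* 119 (2009).
- [L] Z. Li, Ergodicities and exponential ergodicities of Dawson–Watanabe type processes, *Theory Probab. Appl.* 66 (2021).
- [LM] Z. Li, C. Ma, Asymptotic properties of estimators in a stable Cox–Ingersoll–Ross model, *Stochastic Process. Appl.* 125 (2015).
- [LP] G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.
- [MSV] E. Mayerhofer, R. Stelzer, J. Vestweber, Geometric ergodicity of affine processes on cones, arXiv:1811.10542.
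- [P] P. Protter, *Stochastic Integration and Differential Equations*, 2nd ed., Springer, 2004.
- [Y] M. Yamazato, Absolute continuity of operator-self-decomposable distributions on $\mathbb R^d$, *J. Multivariate Anal.* 13 (1983).
- [ZG] X. Zhang, P. Glynn, Affine jump-diffusions: stochastic stability and limit theorems, arXiv:1811.00122.
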